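\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1 (#2):}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
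\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\LARGE Energy gaps and sonic traveling waves for\\[0.2em] three-dimensional nonlinear Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study traveling waves of nonlinear Schr\"odinger equations in $\R^3$ with nonzero conditions at infinity. The first conjecture of the Roberts programme predicts that such waves have finite energy only at speeds strictly below the speed of sound. We prove an energy estimate that holds uniformly up to the sonic speed and deduce that the ground states converge to a sonic wave of finite energy precisely when the nonlinear coefficient $\Gamma$ of the associated KP-I equation vanishes. This determines the transonic limit in the case left aside by Chiron and Mari\c{s}. We then show that sonic waves persist for all nearby nonlinearities, although for $\Gamma\ne0$ they are no longer limits of ground states. Hence the conjecture fails in three dimensions on a nonempty open set of defocusing nonlinearities. The Gross--Pitaevskii nonlinearity is not covered.
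\end{abstract}

\section{Introduction}

Superfluids and optical beams on a bright background are modeled by the equation
\begin{align*}
 \ci\,\partial_t\Psi+\Delta\Psi+F(|\Psi|^2)\Psi=0,\qquad |\Psi|\to1\quad\text{as }|x|\to\infty.
\end{align*}
We normalize the nonlinearity by $F(1)=0$ and $F'(1)=-1$, so that the speed of sound is $\sqrt2$. The Gross--Pitaevskii equation corresponds to $F(s)=1-s$. A traveling wave $\Psi=v(x_1+ct,x_2,x_3)$ solves
\begin{align}\label{eq:TW}
 \Delta v+\ci c\,\partial_1v+F(|v|^2)v=0\qquad\text{in }\R^3,
\end{align}
and its energy is
\begin{align*}
 E(v):=\int_{\R^3}|\nabla v|^2+W(|v|^2)\,dx,\qquad W(s):=\int_s^1F(r)\,dr.
\end{align*}
The computations of Jones, Putterman and Roberts \cite{JR,JPR} led to a list of conjectures known as the Roberts programme. The first of them, as formulated for general $F$ in \cite{Mar13}, is that traveling waves of finite energy exist if and only if their speed is below $\sqrt2$. This work concerns the endpoint $c=\sqrt2$.

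The other speeds are well understood. Mari\c{s} \cite{Mar13} constructed waves for every $0<c<\sqrt2$ in dimension at least three. For the planar Gross--Pitaevskii equation, the subsonic range was recently completed by Gui, Lai, Qin and Wei \cite{GLQW}, following Bellazzini and Ruiz \cite{BR}. Supersonic waves, and sonic waves in the plane, were excluded by Gravejat \cite{Gra03,Gra04} for the Gross--Pitaevskii equation and by Mari\c{s} \cite{Mar08} for a large class of nonlinearities. On the line, sonic waves exist for special nonlinearities \cite{Chi}. In $\R^3$, sonic waves are excluded in \cite{Mar08} only under an additional integrability assumption on the momentum. To our knowledge, no sonic wave of finite energy in $\R^3$ has been found for any nonlinearity.

The behavior near the speed of sound is governed by the number
\begin{align*}
 \Gamma=\Gamma(F):=6-2F''(1),
\end{align*}
which multiplies the nonlinear term of the Kadomtsev--Petviashvili (KP-I) equation describing long waves. For $\Gamma\ne0$, Chiron and Mari\c{s} \cite{CM} proved that the ground states of \cite{Mar13} flatten out as $c\uparrow\sqrt2$, that their energy diverges, and that they converge after rescaling to KP-I solitary waves. They point out that $\Gamma$ vanishes for some nonlinearities of interest, and they do not treat this case.

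Our first result is an energy gap. Under bounds on the transverse kinetic energy and the Morse index, a wave satisfies
\begin{align*}
 \text{either}\quad E(v)\le C\qquad\text{or}\qquad |\Gamma|\,E(v)>1,
\end{align*}
with a constant that is uniform up to $c=\sqrt2$. For $\Gamma=0$ it follows that the ground states converge to a sonic wave of finite energy. For small $\Gamma\neq0$ we construct other waves, which stay below the gap, and again obtain a sonic wave in the limit. This disproves the conjecture in $\R^3$ for an open set of nonlinearities. Whether it holds for $F(s)=1-s$, where $\Gamma=6$, remains open.

The starting point is an idea of Henning \cite{Hen}, who studies the coercivity of the Ginzburg--Landau Hessian. At the critical ratio $1/\sqrt2$ between supervelocity and amplitude, he writes the Hessian as an exact sum of squares. This form has no zeroth-order term, but it still controls the amplitude because the phase gradient is curl-free. The sonic speed is the same critical ratio, and we use a nonlinear version of this argument in the whole space.

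Several other tools are borrowed. Morse index bounds were used for compactness at subsonic speeds in \cite{BR,GLQW}. Fourier representations of the density go back to \cite{Gra03} and were used to exclude small waves in \cite{BGS,dL}. The approximation by tori follows \cite{BGS}, the monotonicity argument is due to Struwe \cite{Str}, and the cutoff of a term in the functional is in the spirit of \cite{JLC}.

Section~\ref{sec:setting} fixes the setting and states the results. The energy gap is proved in Section~\ref{sec:gap}. Section~\ref{sec:ground} treats the ground states, and Section~\ref{sec:open} the nearby nonlinearities.

\section{Analytical setting and main results}\label{sec:setting}

\subsection{Notation and admissible nonlinearities}

We write $x=(x_1,x_\perp)$, denote the real scalar product in $\C$ by $\langle\cdot,\cdot\rangle$, and set
\begin{align*}
 k:=\tfrac c2,\qquad \eps^2:=2-c^2,\qquad \rho:=|v|^2,\qquad \eta:=1-\rho,\qquad A(v):=\int|\nabla_\perp v|^2\,dx.
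\end{align*}

\begin{definition}[Admissible nonlinearity]
A function $F_0\in C^3([0,\infty))$ is \textit{admissible} if $F_0(1)=0$, $F_0'(1)=-1$, $(1-s)F_0(s)>0$ for $s\ne1$, and $\limsup_{s\to\infty}F_0(s)<-\frac12$.
\end{definition}

We fix an admissible $F_0$ and numbers $s_0\ge2$ and $b_0>\frac12$ with $F_0\le-b_0$ on $[s_0,\infty)$. All solutions below satisfy $\rho\le s_0$. As in \cite{Mar13,CM}, we therefore modify $F_0$ on $(s_0+1,\infty)$. We keep the bound $F_0\le-b_0$ and make $F_0$ constant for large $s$. Let $\U$ be the set of all $F$ with
\begin{align*}
 F(1)=0,\qquad F'(1)=-1,\qquad F=F_0\ \text{ on }[s_0+1,\infty),\qquad \|F-F_0\|_{W^{3,\infty}}\le\tau_0.
\end{align*}
Here $\tau_0>0$ is so small that all $F\in\U$ satisfy $|F-F_0|\le\frac12|F_0|$ and $F<-\frac12$ on $[s_0,\infty)$. The set $\U$ is convex and compact in $C^2$. By a \textit{wave} we mean a solution of \eqref{eq:TW} with $F\in\U$, $1\le c\le\sqrt2$ and $E(v)<\infty$. Constants may always depend on $F_0$ and $\U$.

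Since $W(s)\simeq(\sqrt s-1)^2$ and $F$ is bounded, interior estimates show that a wave is bounded and Lipschitz. Hence $\rho\to1$ at infinity. The function $u:=e^{\ci kx_1}v$ solves
\begin{align}\label{eq:u}
 \Delta u+(F(\rho)+k^2)u=0,
\end{align}
so that $\Delta\rho>0$ wherever $\rho\ge s_0$. The maximum principle and elliptic regularity give
\begin{align}\label{eq:bounds}
 \rho\le s_0\qquad\text{and}\qquad\|v\|_{C^3(\R^3)}\le C.
\end{align}
The same bounds hold for periodic solutions. In particular, every sequence of waves or periodic solutions has a subsequence along which $F$ and $c$ converge and $v$ converges in $C^2_{\rm loc}$.

\subsection{Morse index and ground states}\label{sec:morse}

The second variation at a solution $v$ is
\begin{align*}
 \Q_v(w):=\int|\nabla(e^{\ci kx_1}w)|^2-(F(\rho)+k^2)|w|^2-2F'(\rho)\langle v,w\rangle^2\,dx.
\end{align*}
The Morse index $\ind v$ is the largest dimension of a real subspace of $C_c^\infty(\R^3;\C)$ on which $\Q_v$ is negative definite. If $v=\sqrt\rho\,e^{\ci\theta}$ has no zeros, the supervelocity $\bq:=\nabla\theta+ke_1$ satisfies $\dv(\rho\bq)=0$. Testing \eqref{eq:u} with $(a^2+b^2)u$ gives, for real $a$ and $b$,
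\begin{align}\label{eq:polar}
 \Q_v\big(v(a+\ci b)\big)=\int\rho\big(|\nabla a|^2+|\nabla b+2a\bq|^2\big)-2\rho\big(\rho F'(\rho)+2|\bq|^2\big)a^2\,dx.
\end{align}
This is the factorization of \cite[Section 5]{Hen}, written for general $F$. For $v=1$ the zeroth-order term equals $\eps^2a^2$, and it disappears at the sonic speed.

Let $P(v)$ be the renormalized momentum of \cite{Mar13}, given formally by $\int\langle\ci\partial_1v,v\rangle\,dx$. A compactly supported perturbation of $v$ changes $P$ by the integral of the change of this density. Put $I_c:=E-cP$ and $B_c:=I_c-A$. We use the following results for $F=F_0$; see \cite{Mar13} and Theorems 3 and 6 and Proposition 10 in the arXiv version of \cite{CM}.
\begin{itemize}
\item[(G1)] For $0<c<\sqrt2$ there is a solution $v_c$ of \eqref{eq:TW} that minimizes $I_c$ among all nonconstant maps of finite energy with $B_c=0$. Every such solution is called a \textit{ground state}.
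\item[(G2)] The minimal value $I_c(v_c)=A(v_c)$ is a decreasing function of $c$.
\item[(G3)] If $\Gamma(F_0)\ne0$, then $E(v_c)\to\infty$ and $\|1-|v_c|\|_{\infty}\to0$ as $c\uparrow\sqrt2$.
\end{itemize}

\subsection{The excess current and a sum of squares}

The imaginary part of \eqref{eq:TW} says that the excess current
\begin{align*}
 \bj:=\operatorname{Im}(\overline v\nabla v)-k\eta e_1
\end{align*}
is divergence-free. Consider a region where $\rho\ge\rho_0>0$, write $v=\sqrt\rho\,e^{\ci\theta}$ locally, and put $\sigma:=1/\rho-1$. Then
\begin{align}\label{eq:phase}
 \nabla\theta=(1+\sigma)\bj+k\sigma e_1,
\end{align}
and the energy density is comparable to $\sigma^2+|\nabla\sigma|^2+|\bj|^2$. The real part of \eqref{eq:TW} reads $\Delta\sqrt\rho/\sqrt\rho=\rho^{-2}|\bj+ke_1|^2-k^2-F(\rho)$. Multiplication by $\rho^2$ gives
\begin{align*}
 -\tfrac12\rho^3\Delta\sigma+\tfrac34\rho^4|\nabla\sigma|^2=|\bj|^2+cj_1-\tfrac{\eps^2}4(1-\rho^2)-\Big(\rho^2F(\rho)-\tfrac12(1-\rho^2)\Big).
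\end{align*}
By Taylor expansion, the last bracket equals $-\frac\Gamma4\eta^2+O(|\eta|^3)$. We divide by $\rho^3$ and use $1-\rho^2=2\sigma+O(\sigma^2)$. With
\begin{align}\label{eq:defR}
 \cR:=-\tfrac12\Delta\sigma+\tfrac{\eps^2}2\sigma-cj_1,\qquad Y:=|\nabla\sigma|+|\bj|+\eps|\sigma|,
\end{align}
we obtain, for a constant depending on $\rho_0$,
\begin{align}\label{eq:R}
 |\cR|\le C\big(Y^2+|\sigma|Y+|\Gamma|\sigma^2+|\sigma|^3\big).
\end{align}
Finally, \eqref{eq:phase} and \eqref{eq:defR} yield the nonlinear counterpart of \eqref{eq:polar},
\begin{align}\label{eq:squares}
 |\nabla\sigma|^2+4(1+\sigma)|\bj|^2+\eps^2\sigma^2=2\sigma\cR+\dv(\sigma\nabla\sigma)+4\,\bj\cdot\nabla\theta.
\end{align}
The left-hand side is comparable to $Y^2$. For $\Gamma=0$, every quadratic term in \eqref{eq:R} contains a factor $Y$, which is the quantity that \eqref{eq:squares} controls.

\subsection{Main results}

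We begin with the a priori estimate. It allows vortices and includes the sonic speed.

\begin{theorem}[Energy gap up to the speed of sound]\label{thm:gap}\quad\\
For every $M>0$ and $m\in\mathbb N$ there is a constant $C(M,m)$ such that every wave with
\begin{align*}
 A(v)\le M,\qquad\ind v\le m,\qquad|\Gamma(F)|\,E(v)\le1
\end{align*}
satisfies $E(v)\le C(M,m)$.
\end{theorem}

The third assumption is void if $\Gamma=0$. This leads to the following alternative to (G3).

\begin{theorem}[Transonic limit of ground states]\label{thm:ground}\quad\\
Let $F=F_0$ be admissible with $\Gamma(F_0)=0$. Then the energies of the ground states are bounded uniformly for $1\le c<\sqrt2$. Every sequence of ground states with speeds $c_n\uparrow\sqrt2$ has a subsequence that converges in $C^2_{\rm loc}(\R^3)$, after translations, to a nonconstant finite-energy solution of \eqref{eq:TW} with $c=\sqrt2$.
\end{theorem}

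By (G3), the ground states have such a limit only if $\Gamma=0$. The existence of sonic waves, however, does not require this equality.

\begin{theorem}[Sonic waves for an open set of nonlinearities]\label{thm:open}\quad\\
Let $F_0$ be admissible with $\Gamma(F_0)=0$. There is $\tau>0$ such that, for every $F\in C^3([0,\infty))$ with
\begin{align*}
 F(1)=0,\qquad F'(1)=-1,\qquad\|F-F_0\|_{C^3([0,s_0+1])}\le\tau,
\end{align*}
equation \eqref{eq:TW} with $c=\sqrt2$ has a nonconstant bounded solution of finite energy.
\end{theorem}

For example, the theorem applies to the cubic--quintic--septic nonlinearities
\begin{align*}
 F(s)=-(s-1)+a(s-1)^2-b(s-1)^3
\end{align*}
for each $b>\frac9{16}$ and all $a$ close to $\frac32$. It also gives a criterion for a fixed medium whose background density is varied.

\begin{corollary}[An interval of background densities]\label{cor:background}
Let $H\in C^3([0,\infty))$ satisfy $H'<0$ and $H(s)\to-\infty$ as $s\to\infty$. Let $\rho_*>0$ be a critical point of $s\mapsto s^3H'(s)$. Then, for all $\rho_\infty$ close to $\rho_*$, the equation with nonlinearity $H-H(\rho_\infty)$ and background density $\rho_\infty$ has a nonconstant finite-energy traveling wave in $\R^3$ that moves at its speed of sound.
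\end{corollary}

\begin{proof}
After rescaling, the nonlinearity is $F(s)=(H(\rho_\infty s)-H(\rho_\infty))/(\rho_\infty|H'(\rho_\infty)|)$. It is admissible, depends continuously on $\rho_\infty$ in $C^3_{\rm loc}$, and satisfies $F''(1)=3$ for $\rho_\infty=\rho_*$.
\end{proof}

The corollary covers the optical nonlinearity $H(s)=-s\big(1+\gamma\tanh((s^2-1)/\delta^2)\big)$ listed in \cite{CM}, for $0<\gamma<1$ and small $\delta$. Indeed, $s^3|H'(s)|$ is then larger at $s=1$ than at $s=0$ and $s=2$.

\begin{remark}[The Gross--Pitaevskii equation]
Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$. For small $\delta$, the functions $1-s+\frac32(s-1)^2\zeta(\frac{s-1}\delta)$ are decreasing and admissible, with $\Gamma=0$. They converge to $1-s$ in $C^{1,\alpha}$ for every $\alpha<1$. Thus a proof of the conjecture for $F(s)=1-s$ cannot be stable under such perturbations.
\end{remark}

\section{Proof of the energy gap}\label{sec:gap}

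The bounds on $A(v)$ and $\ind v$ force a wave to resemble a stable one-dimensional solution at most points. We use this to show that large deviations of the density are rare. The remaining deviations are then controlled by \eqref{eq:squares}.

\begin{lemma}[Stable one-dimensional solutions]\label{lem:1d}
Let $F\in\U$, and let $v=v(x_1)$ be a bounded solution of \eqref{eq:TW} with $\ind v=0$. Then $v$ has no zeros and $|v|$ is monotone.
\end{lemma}

\begin{proof}
We first recall a standard fact. Suppose that $V$ is continuous and $\int_\R h'^2+Vh^2\ge0$ for all compactly supported $h$. Then a bounded solution $y\not\equiv0$ of $y''=Vy$ has no zeros. Indeed, for cutoffs $\zeta_n=\zeta(\cdot/n)$ the form takes the value $\int y_+^2\zeta_n'^2\to0$ at $y_+\zeta_n$. By the Cauchy--Schwarz inequality, $y_+$ solves the equation as well. This is impossible if $y$ changes sign, which it does at any zero.

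Using wide cutoffs in $x_\perp$, we see that the one-dimensional version of $\Q_v$ is nonnegative. Suppose that $u=e^{\ci kx_1}v$ has a zero. By \eqref{eq:u} and uniqueness for linear ODEs, we may assume after a constant phase shift that $u$ is real. Testing with $e^{\ci kx_1}w=\ci h$ shows that the form with $V=-F(\rho)-k^2$ is nonnegative. The fact above gives $u\equiv0$. But then $V=-F(0)-k^2$ is a negative constant, a contradiction.

Hence $f:=|v|>0$. We have $\bq=Jf^{-2}e_1$ for a constant $J$, and $f''+(F(f^2)+k^2)f=J^2f^{-3}$. The bounded function $y=f'$ therefore solves $y''=Vy$ with
\begin{align*}
 V=-F(f^2)-k^2-2f^2F'(f^2)-3J^2f^{-4}.
\end{align*}
With $a=h/f$, formula \eqref{eq:polar} becomes
\begin{align*}
 0\le\int_\R h'^2+Vh^2+f^2\big(b'+2Jhf^{-3}\big)^2\,dx_1.
\end{align*}
Given $h$, choose a compactly supported $b$ such that $b'+2Jhf^{-3}$ is of size $O(1/n)$ on an interval of length $n$ and vanishes elsewhere. The last term tends to zero as $n\to\infty$. The fact above now shows that $f'$ vanishes either identically or nowhere.
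\end{proof}

\begin{lemma}[Large deviations of the density]\label{lem:rare}
Given $M$ and $m$, there are $\rho_0,C>0$ such that every wave with $A(v)\le M$ and $\ind v\le m$ has the following properties.
\begin{itemize}
\item[(i)] The set $\{\rho<\rho_0\}$ is covered by at most $C$ balls of radius $C$.
\item[(ii)] For all $\delta,\kappa>0$ there is $C_{\delta,\kappa}$, independent of the wave, such that
\begin{align*}
 |\{|\eta|>\delta\}|\le\kappa\int\eta^4\,dx+C_{\delta,\kappa}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
For $r\ge1$, call a point $x$ \textit{$r$-regular} if $\Q_v\ge0$ on $C_c^\infty(B_r(x))$ and $\int_{B_r(x)}|\nabla_\perp v|^2\le1/r$. At most $m+Mr$ disjoint balls of radius $r$ can have centers that are not $r$-regular. So all points that are not $r$-regular lie in at most $m+Mr$ balls of radius $2r$.

If $x_n$ is $n$-regular for a wave $v_n$, then a subsequence of $v_n(x_n+\cdot)$ converges in $C^2_{\rm loc}$ to a solution as in Lemma~\ref{lem:1d}. Arguing by contradiction, we draw two conclusions. First, there is $r_0$ such that $\rho\ge1/r_0$ at all $r_0$-regular points. This proves (i). Second, by monotonicity of the limit, for all $\delta,L>0$ there is $r$ with the following property:
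\begin{align}\label{eq:segment}
\begin{gathered}
 \text{if $x$ is $r$-regular and $|\eta(x)|>\delta$,}\\
 \text{then $|\eta|>\delta/2$ on one of the two segments $x\pm[0,L]e_1$.}
\end{gathered}
\end{align}

To prove (ii), let $a(x_1):=\int_{\R^2}|\nabla_\perp\eta|^2dx_\perp$, so that $\int_\R a\le4s_0M$. The embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$, applied to $\eta^3$, gives
\begin{align*}
 \int_{\R^2}\eta^6\,dx_\perp\le C\,a(x_1)\int_{\R^2}\eta^4\,dx_\perp.
\end{align*}
For $\alpha>0$, the part of $\{|\eta|>\delta\}$ lying in slices with $a\le\alpha$ thus has measure at most $C\alpha\delta^{-6}\int\eta^4$. The other slices correspond to a set of values $x_1$ of measure at most $4s_0M/\alpha$.

Let $\Pi$ be the set of all $x_\perp$ for which $|\eta(\cdot,x_\perp)|>\delta/2$ on a set of length at least $L$. Then $L|\Pi|\le16\delta^{-4}\int\eta^4$. By \eqref{eq:segment}, all $r$-regular points with $|\eta|>\delta$ lie in $\R\times\Pi$. Altogether,
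\begin{align*}
 |\{|\eta|>\delta\}|\le\Big(\frac{C\alpha}{\delta^6}+\frac{64s_0M}{\alpha L\delta^4}\Big)\int\eta^4\,dx+C(m+Mr)r^3.
\end{align*}
We choose first $\alpha$ small and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
All constants may depend on $M$ and $m$.

\step{1}{removal of the vortices}
By merging the balls in Lemma~\ref{lem:rare}(i), we cover $\{\rho<\rho_0\}$ by boundedly many balls $B_{r_i}(x_i)$ with $1\le r_i\le C$ whose doubles are disjoint. Let $B$ be the union of the doubled balls, so that $|B|\le C$. The complement of the smaller closed balls is simply connected, and there $v=\sqrt\rho\,e^{\ci\theta}$ with a single-valued phase.

Let $\zeta$ be a cutoff with uniformly bounded derivatives that vanishes near the smaller balls and equals $1$ near $\R^3\setminus B$. Let $\theta_i$ be a value of $\theta$ on the $i$-th shell. We set $\phi:=\theta_i+\zeta(\theta-\theta_i)$ on $B_{2r_i}(x_i)$ and $\phi:=\theta$ outside $B$. From now on $\sigma:=\zeta\,(1/\rho-1)$, and $\cR$ and $Y$ are defined on $\R^3$ by \eqref{eq:defR}.

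By \eqref{eq:bounds}, the functions $\sigma$, $Y$, $\nabla^2\sigma$, $\nabla\phi$ and $\nabla^2\phi$ are uniformly bounded. Hence \eqref{eq:phase}, \eqref{eq:R} and \eqref{eq:squares} hold on $\R^3$, with $\phi$ in place of $\theta$, up to errors $O(\one_B)$. Moreover, $\sigma$, $Y$ and $\nabla\phi$ belong to $L^2$, and
\begin{align}\label{eq:gammasmall}
 |\Gamma|\,\|\sigma\|_2^2\le C|\Gamma|E(v)\le C.
\end{align}

\step{2}{the sum of squares}
Since $\bj\in L^2$ is divergence-free, $\int\bj\cdot\nabla\phi=0$. We integrate \eqref{eq:squares} and use \eqref{eq:R} and \eqref{eq:gammasmall} to get
\begin{align*}
 \|Y\|_2^2\le C\int\big(|\sigma|Y^2+\sigma^2Y+\sigma^4\big)dx+C.
\end{align*}
As $Y$ is bounded, $|\sigma|Y^2+\sigma^2Y\le\kappa Y^2+C_\kappa\sigma^4$ for every $\kappa>0$. Therefore
\begin{align}\label{eq:Y}
 \|Y\|_2^2\le C\big(1+\|\sigma\|_4^4\big).
\end{align}

\step{3}{bound in $L^4$}
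We use the anisotropic Sobolev inequality, cf.~\cite{BIN},
\begin{align}\label{eq:sobolev}
 \int_{\R^3}|\partial_1\phi|^{10/3}dx\le C\,\|\partial_1^2\phi\|_2^2\,\|\nabla_\perp\phi\|_2^{4/3}.
\end{align}
For a short proof, note that $\omega(\xi):=(\xi_1^2+|\xi_\perp|^2/\xi_1^2)^{1/2}$ satisfies $|\{\omega<t\}|\le Ct^5$, so that $1/\omega\in L^{5,\infty}$. The Hausdorff--Young and H\"older inequalities in Lorentz spaces give $\|g\|_{10/3}\le C\|\hat g\|_{L^{10/7,2}}\le C\|\omega\hat g\|_2$. Taking $g=\partial_1\phi$ and optimizing over dilations in $x_\perp$ yields \eqref{eq:sobolev}.

In our situation, $\|\nabla_\perp\phi\|_2^2\le M/\rho_0+C$. Outside $B$, the divergence of \eqref{eq:phase} is $\Delta\phi=\nabla\sigma\cdot\bj+k\partial_1\sigma$. Thus $\|\partial_1^2\phi\|_2\le\|\Delta\phi\|_2\le C(1+\|Y\|_2)$. Again by \eqref{eq:phase}, $|\sigma|\le C(|\partial_1\phi|+Y+\one_B)$. Since $Y$ is bounded, \eqref{eq:sobolev} and \eqref{eq:Y} imply
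\begin{align*}
 \int|\sigma|^{10/3}dx\le C\big(1+\|Y\|_2^2\big)\le C\big(1+\|\sigma\|_4^4\big).
\end{align*}
We have $|\sigma|\le|\eta|/\rho_0$ and $\|\eta\|_4^4\le C(1+\|\sigma\|_4^4)$. Lemma~\ref{lem:rare}(ii) therefore gives
\begin{align*}
 \|\sigma\|_4^4\le\delta^{2/3}\int|\sigma|^{10/3}dx+C\,|\{|\eta|>\rho_0\delta\}|\le C(\delta^{2/3}+\kappa)\,\|\sigma\|_4^4+C_{\delta,\kappa},
\end{align*}
where $C$ does not depend on $\delta$ or $\kappa$. For small $\delta$ and $\kappa$ we absorb the first term. With \eqref{eq:Y}, this shows
\begin{align}\label{eq:L4}
 \|\sigma\|_4+\|Y\|_2\le C.
\end{align}

\step{4}{bound in $L^2$}
Write \eqref{eq:phase} as $\nabla\phi=\bj+k\sigma e_1+\cS$, where $|\cS|\le C(|\sigma|Y+\one_B)$. Projecting onto divergence-free fields eliminates $\nabla\phi$ and gives
\begin{align*}
 \hat j_1=-k\,\frac{|\xi_\perp|^2}{|\xi|^2}\,\hat\sigma+O(|\hat\cS|).
\end{align*}
Inserting this into \eqref{eq:defR}, we find
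\begin{align*}
 \Big(|\xi|^2+\eps^2+c^2\frac{|\xi_\perp|^2}{|\xi|^2}\Big)|\hat\sigma|\le C\big(|\hat\cR|+|\hat\cS|\big).
\end{align*}
The function $K(\xi):=(|\xi|^2+|\xi_\perp|^2/|\xi|^2)^{-1}$ exceeds $t^{-2}$ only if $|\xi|<t$ and $|\xi_\perp|<t^2$. This set has measure at most $C\min\{t^3,t^5\}$, so $K\in L^{9/4}(\R^3)$. Since $\frac12=\frac49+\frac1{18}$, the H\"older and Hausdorff--Young inequalities give
\begin{align}\label{eq:fourier}
 \|\sigma\|_2\le C\big(\|\cR\|_p+\|\cS\|_p\big),\qquad p:=\tfrac{18}{17}.
\end{align}
By \eqref{eq:L4}, \eqref{eq:gammasmall} and the uniform bounds on $\sigma$ and $Y$, the terms $Y^2$, $|\Gamma|\sigma^2$ and $\one_B$ are bounded in $L^1\cap L^\infty$, and hence in $L^p$. For the remaining terms of $\cR$ and $\cS$ we have
\begin{align*}
 \big\||\sigma|(Y+\sigma^2)\big\|_p\le\|\sigma\|_{9/4}\,\|Y+\sigma^2\|_2\le C\|\sigma\|_2^{8/9}.
\end{align*}
Thus $\|\sigma\|_2\le C+C\|\sigma\|_2^{8/9}$, and $\|\sigma\|_2$ is bounded. As $E(v)\le C(1+\|\sigma\|_2^2+\|Y\|_2^2)$, the theorem follows.
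\end{proof}

\section{Proof of the convergence of ground states}\label{sec:ground}

We first check that waves of bounded energy cannot flatten out. The argument is of the type used in \cite{BGS,dL}, and it does not involve $\Gamma$.

\begin{lemma}[Compactness]\label{lem:compact}
Let $E_*>0$. Every sequence of nonconstant waves with energy at most $E_*$ has a subsequence that converges in $C^2_{\rm loc}$, after translations, to a nonconstant wave for the limiting nonlinearity and speed. Moreover, all such waves satisfy $A(v)\ge a(E_*)>0$.
\end{lemma}

\begin{proof}
Suppose that $v$ is a nonconstant wave with $E(v)\le E_*$ and $|\eta|\le\frac12$ everywhere. Then we can take $B=\emptyset$ in Section~\ref{sec:gap}. With $U:=|\sigma|+Y$ we have $|\cR|+|\cS|\le CU^2$. Integrating \eqref{eq:squares} gives $\|Y\|_2^2\le C\|U\|_\infty\|U\|_2^2$, and \eqref{eq:fourier} gives $\|\sigma\|_2\le C\|U\|_2\|U\|_{9/4}$. Hence
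\begin{align*}
 \|U\|_2\le C\Big(\|U\|_\infty^{1/2}+\|U\|_2^{8/9}\|U\|_\infty^{1/9}\Big)\|U\|_2.
\end{align*}
Since $0<\|U\|_2^2\le CE_*$, this bounds $\|U\|_\infty$ from below.

It follows that every nonconstant wave with $E(v)\le E_*$ has a point where $|\eta|+|\nabla v|\ge\delta(E_*)>0$. We move this point to the origin and pass to the limit. The limit has finite energy by Fatou's lemma, and its energy is positive. So it cannot be independent of $x_\perp$. This proves the first claim and, by contradiction, the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Let $v=v_c$ be a ground state with $c\ge1$. By (G2), $A(v)$ is bounded by the minimal value at speed $1$. We claim that $\ind v\le1$.

Since $I_c'(v)=0$, we have $B_c'(v)=-A'(v)$. This functional is not zero, because a bounded function that is harmonic in $x_\perp$ is independent of $x_\perp$. Choose $z\in C_c^\infty$ with $B_c'(v)z\ne0$, and let $w\in C_c^\infty$ satisfy $B_c'(v)w=0$. The implicit function theorem gives $\beta(t)=O(t^2)$ with $B_c(v+tw+\beta(t)z)=0$. By (G1),
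\begin{align*}
 0\le I_c(v+tw+\beta(t)z)-I_c(v)=t^2\Q_v(w)+o(t^2).
\end{align*}
So $\Q_v\ge0$ on a hyperplane, which proves the claim. As $\Gamma=0$, Theorem~\ref{thm:gap} bounds the energy, and Lemma~\ref{lem:compact} provides the limit.
\end{proof}

\section{Proof of existence for nearby nonlinearities}\label{sec:open}

For $\Gamma\neq0$ the ground states eventually lie above the gap, so we need different waves. We modify the action in such a way that $F$ is replaced by $F_0$ at large energies. Theorem~\ref{thm:gap} then applies to its critical points and shows that the modification is inactive.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
After multiplying $F-F_0$ by a cutoff that equals $1$ on $[0,s_0]$, and renaming $\tau$, we may assume that $F\in\U\cap C^3$ and $\|F-F_0\|_{W^{3,\infty}}\le\tau$. By \eqref{eq:bounds}, this does not affect the conclusion. Let $W_0$ and $W$ be the potentials of $F_0$ and $F$. Then $|W-W_0|\le C_0\tau W_0$ and $|\Gamma(F)|\le2\tau$.

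We use a number $\Lambda\ge1$, which is fixed in Step 4 in terms of $F_0$ and $\U$ only. We require
\begin{align}\label{eq:tau}
 \beta:=2C_0\tau\Lambda\le1,\qquad40\,C_0\tau\le1,\qquad6\tau\Lambda\le1.
\end{align}

\step{1}{the modified action}
Let $0<\nu\le\frac1{10}$ and $\T:=(\R/L\mathbb Z)^3$ with $L$ large. On the real Hilbert space $H^1(\T;\C)$ we consider $A$ and
\begin{align*}
 E_0(v):=\int_\T|\nabla v|^2+W_0(|v|^2),\qquad D(v):=\int_\T(W-W_0)(|v|^2),\qquad P(v):=\int_\T\langle\ci\partial_1v,v\rangle.
\end{align*}
Let $\chi$ be smooth with $\chi=1$ on $[0,\Lambda]$, $\chi=0$ on $[2\Lambda,\infty)$ and $-2/\Lambda\le\chi'\le0$. For $t\in[1,2]$ we define
\begin{align*}
 J_t:=E_0+\chi(E_0)D+\big(1-\chi(E_0)\big)\beta+tN-\sqrt2\,P,\qquad N:=A+\nu E_0.
\end{align*}
Note that $|D|\le\beta$ whenever $E_0\le2\Lambda$. The functional $J_t$ is of class $C^3$, with
\begin{align}\label{eq:derivative}
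 J_t'=(1+\mu)E_0'+tA'+\chi(E_0)D'-\sqrt2\,P',\qquad\mu:=t\nu+\chi'(E_0)(D-\beta).
\end{align}
By \eqref{eq:tau}, $\nu\le\mu\le\frac25$.

Since $\sqrt2|P|\le\int|\nabla v|^2+\frac12|v|^2$ and $W_0(s)\ge b_0s-C$, the functional $J_t$ is coercive. Its derivative consists of a uniformly elliptic part, whose coefficients depend only on the numbers $\mu$ and $t$, and compact terms. Hence $J_t$ satisfies the Palais--Smale condition, also when $t$ varies along the sequence, and $J_t''$ is Fredholm of index zero.

Next we verify the mountain pass geometry. If $E_0(v)$ is small, then after a constant phase shift $v=1+w$, where $w=w_1+\ci w_2$ is small in $H^1$ and $\int w_2=0$. We have $P(v)=-2\int w_1\partial_1w_2$, and therefore
\begin{align*}
 J_t(v)\ge\int_\T(\partial_1w_2+\sqrt2\,w_1)^2+\nu\big(|\nabla w|^2+2w_1^2\big)\,dx-C\|w\|_{H^1}^3.
\end{align*}
So for all small $e>0$ there is $\alpha>0$ such that $J_t\ge\alpha$ on $\{E_0=e\}$, while $J_t(1)=0$. The numbers $e$ and $\alpha$ may depend on all parameters except $t$.

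For the endpoint, let $\vartheta$ be smooth with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=2\pi$ on $[1,\infty)$. Put
\begin{align*}
 z(x):=1+\Big(1-\frac{\vartheta(|x_\perp|-r)}{2\pi}\Big)\big(e^{-\ci\vartheta(x_1/l)}-1\big).
\end{align*}
Then $z-1$ has compact support, $E_0(z)\le Cr^2/l+C_lr$ and $P(z)\ge2\pi^2r^2-C_lr$. Since $J_t\le4E_0+1-\sqrt2P$, we can fix $l$ and then $r$ such that $J_t(z)\le-1$. On the segment from $1$ to $z$ we have $J_t\le C_1-1$, where $C_1$ depends only on $F_0$.

\step{2}{periodic solutions}
We claim that for some $t\in[1,2]$ there is a critical point $v_L$ of $J_t$, of Morse index at most one, with
\begin{align}\label{eq:torus}
 J_t(v_L)>0\qquad\text{and}\qquad A(v_L)+\nu E_0(v_L)\le C_1.
\end{align}
The map $(t,v)\mapsto J_t'(v)$ is a $C^2$ Fredholm map of index one. By the Sard--Smale theorem \cite{Sma}, it has regular values $\ell$ arbitrarily close to zero. The preimage of such a value is a one-dimensional manifold. Applying Sard's theorem to its projection onto the $t$-axis, we see that for almost every $t$ all critical points of $J_t-\ell$ are nondegenerate. The nondegenerate critical points lie on countably many $C^1$-arcs $t\mapsto y_i(t)$, and the values $T_i(t):=(J_t-\ell)(y_i(t))$ satisfy $T_i'(t)=N(y_i(t))$.

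Let $T(t)$ be the mountain pass value of $J_t-\ell$ for paths from $1$ to $z$. For small $\ell$ it exceeds the values at both endpoints and lies in $[\alpha/2,C_1]$. It is nondecreasing in $t$, because $N\ge0$. For a $C^2$ functional that satisfies the Palais--Smale condition and has only nondegenerate critical points, the mountain pass level contains a critical point of Morse index at most one \cite{LS}. Thus, for almost every $t$, we have $T(t)=T_i(t)$ for some $i$ such that $y_i(t)$ has index at most one.

The derivatives of $T$ and $T_i$ agree almost everywhere on $\{T=T_i\}$. Since $\int_1^2T'\,dt<C_1$, one of these critical points satisfies $N\le C_1$. We now let $\ell\to0$. By compactness and lower semicontinuity of the index, the claim follows.

Set $\lambda^2:=1+t/(1+\mu)\in[1,3]$ and $\hat v_L(x):=v_L(x_1,\lambda x_\perp)$. By \eqref{eq:derivative}, $\hat v_L$ solves \eqref{eq:TW} on a rectangular torus, with speed and nonlinearity
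\begin{align}\label{eq:effective}
 c_L=\frac{\sqrt2}{1+\mu}\in\Big[1,\frac{\sqrt2}{1+\nu}\Big],\qquad F_L=F_0+\frac{\chi(E_0(v_L))}{1+\mu}\,(F-F_0)\in\U.
\end{align}
We have $A(\hat v_L)=A(v_L)$, and the energy of $\hat v_L$ for $F_L$ satisfies
\begin{align}\label{eq:compare}
 \tfrac16E_0(v_L)\le E(\hat v_L)\le\tfrac32E_0(v_L).
\end{align}
The terms of $J_t''(v_L)[w,w]$ that contain derivatives of $\chi$ vanish if $E_0'(v_L)w=0$. The other terms form a positive multiple of $\Q_{\hat v_L}(\hat w)$. Hence $\Q_{\hat v_L}$ has index at most two on periodic functions. Finally, $E(\hat v_L)>0$ by \eqref{eq:torus}.

\step{3}{the limit of large tori}
Keep $\nu$ fixed and let $L\to\infty$ along a sequence for which $t$, $c_L$ and $F_L$ converge. We show that, along a subsequence, there are nonconstant waves $V_1,\dots,V_n$ for the limiting data, with $n\ge1$, such that
\begin{align}\label{eq:split}
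 \ind V_i\le2,\qquad\sum_{i=1}^nA(V_i)\le C_1,\qquad\lim_{L\to\infty}E(\hat v_L)=\sum_{i=1}^nE(V_i).
\end{align}
Let $\delta\in(0,\frac12)$ be small, depending on $\nu$. The energies are at most $2C_1/\nu$ and the gradients are bounded. So the set $\{|\eta|\ge\delta\}$ is covered by boundedly many unit balls. After passing to a subsequence, we find $r_0\ge1$ and $n\ge0$ points $x_L^i$ in this set, with diverging mutual distances, such that $|\eta|<\delta$ outside the balls $B_{r_0}(x_L^i)$. We may assume that $\hat v_L(x_L^i+\cdot)\to V_i$ in $C^2_{\rm loc}$. The limits are nonconstant waves and have the first two properties in \eqref{eq:split}.

Outside the balls, $d\theta$ is a closed form. If it had a nonzero period in some coordinate direction, then $\int|\nabla\theta|^2\ge4\pi^2/L$ along every closed line in this direction that avoids the balls. The energy would then be at least of order $L$. Hence $\theta$ is single-valued for large $L$.

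For $r>r_0$, let $\Omega_r$ be the complement of the balls $B_{2r}(x_L^i)$, and let $e_r$ be the energy in the shells $B_{2r}(x_L^i)\setminus B_r(x_L^i)$. Let $\zeta$ be a cutoff that vanishes on the inner balls, equals $1$ on $\Omega_r$, and satisfies $|\nabla\zeta|\le C/r$. Define $\phi$ as in Step 1 of Section~\ref{sec:gap}, with $\theta_i$ the mean of $\theta$ on the $i$-th shell. The identity $\int\bj\cdot\nabla\phi=0$ and the Poincar\'e inequality on the shells give $|\int_{\Omega_r}\bj\cdot\nabla\theta|\le Ce_r$.

We multiply \eqref{eq:squares} by $\zeta$ and integrate. Since $\eps^2\ge\nu$ by \eqref{eq:effective}, and $|\cR|$ is bounded by a constant times the energy density, we get
\begin{align*}
 \nu\,E(\hat v_L;\Omega_r)\le C\delta\,E(\hat v_L;\Omega_r)+Ce_r.
\end{align*}
For $\delta$ small this gives $E(\hat v_L;\Omega_r)\le Ce_r/\nu$. If $n=0$, it would follow that $E(\hat v_L)=0$, so $n\ge1$. As $L\to\infty$, the number $e_r$ converges to $\sum_iE(V_i;B_{2r}\setminus B_r)$, which tends to zero as $r\to\infty$. This proves the last property in \eqref{eq:split}.

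\step{4}{the modification is inactive}
The waves $V_i$ belong to a nonlinearity $\tilde F=F_0+\omega(F-F_0)$ with $0\le\omega\le1$. If $\omega=0$, then $\Gamma(\tilde F)=0$. If $\omega>0$, then $E_0(v_L)\le2\Lambda$ for large $L$, and $E(V_i)\le3\Lambda$ by \eqref{eq:compare}. In both cases \eqref{eq:tau} gives $|\Gamma(\tilde F)|\,E(V_i)\le1$. Theorem~\ref{thm:gap} yields
\begin{align*}
 E(V_i)\le C_2:=C(C_1,2).
\end{align*}
By Lemma~\ref{lem:compact} and \eqref{eq:split}, $n\le C_1/a(C_2)$. Consequently,
\begin{align*}
 \limsup_{L\to\infty}E_0(v_L)\le C_3:=\frac{6\,C_1C_2}{a(C_2)}.
\end{align*}
The constant $C_3$ does not depend on $\Lambda$, $\tau$ or $\nu$. We fix $\Lambda:=C_3+1$, and then $\tau$ according to \eqref{eq:tau}. For large $L$ we now have $\chi(E_0(v_L))=1$ and $\mu=t\nu$.

Thus, for every $\nu\in(0,\frac1{10}]$, there are $t\in[1,2]$ and a nonconstant wave of energy at most $C_2$ with speed and nonlinearity
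\begin{align*}
 \frac{\sqrt2}{1+t\nu}\qquad\text{and}\qquad F_0+\frac{F-F_0}{1+t\nu}.
\end{align*}
Letting $\nu\to0$ and applying Lemma~\ref{lem:compact}, we obtain a nonconstant wave for $F$ with speed $\sqrt2$.
\end{proof}

\end{document}
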